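\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\e}{\mathrm{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\wien}{\mathbb{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rank dependent drifts and time reversal]{Equilibrium spacings of the infinite Atlas model by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infinite Atlas model consists of countably many Brownian particles on the line, the lowest of which receives a drift $\delta>0$. Pal and Pitman proved that independent exponential spacings of rate $2\delta$ are stationary for this model. We give a short proof which works directly with the infinite system. Independent Brownian motions started from a Poisson process on a half-line have an exact symmetry under time reversal, and the Girsanov density of the Atlas model respects that symmetry. No approximating Atlas models, reflected Brownian motions or comparison theorems are needed. We also include a short proof of the ergodic theorem of Pal and Pitman for finitely many particles with arbitrary rank dependent drifts.
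\end{abstract}

\maketitle

\section{Introduction}

Let $X_i(t)$, $i\in I$, be the positions at time $t$ of particles on the line, where $I=\{1,\ldots,N\}$ or $I=\mathbb{N}$, and let $X_{(1)}(t)\le X_{(2)}(t)\le\cdots$ be the same positions in increasing order. Given real numbers $\delta_j$ and independent Brownian motions $B_i$, we are concerned with weak solutions of
\begin{equation}\label{sde}
dX_i(t)=\sum_{j\in I}\delta_j\,1\{X_i(t)=X_{(j)}(t)\}\,dt+dB_i(t)\qquad(i\in I),
\end{equation}
and with their \emph{spacings}
\[
\Delta_k(t):=X_{(k+1)}(t)-X_{(k)}(t),\qquad \Delta:=(\Delta_1,\Delta_2,\ldots).
\]
The drift sequence $(\delta,0,0,\ldots)$ gives the \emph{Atlas model}.

Finite systems of this kind were proposed as models of equity markets by Fernholz \cite{fern} and by Banner, Fernholz and Karatzas \cite{bfk}. Pal and Pitman \cite[Theorem 8]{pp} found their equilibrium spacings from the work of Williams \cite{wil} on reflected Brownian motion in a polyhedron. They then obtained an equilibrium for the infinite Atlas model \cite[Theorems 1 and 14]{pp} by comparing it with two finite models of different sizes, and estimating the four resulting errors.

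Later treatments also pass through finite systems. Sarantsev \cite{sar} recovers the result, for more general coefficients, from comparison theorems for ranked particles. Sarantsev and Tsai \cite{st} use finite systems with modified drifts to construct further equilibria, in which $\Delta_k$ has rate $2\delta+ka$ with $a>0$. Dembo, Jara and Olla \cite{djo} single out the equilibrium of Pal and Pitman as reversible, and study its domain of attraction through the Dirichlet forms of finite systems. The work closest to ours is that of Tsai \cite{tsai}, who regards the Atlas drift as the gradient of $\delta x_{(1)}$, and obtains the equilibria with $a>0$ by weighting a Poisson process of intensity $ae^{ax}dx$ by $e^{2\delta x_{(1)}}$. His proof uses the backward equation of a smoothed finite system, and then removes the smoothing and the truncation.

The aim of this paper is a direct proof of the theorem of Pal and Pitman, in the following form.

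\begin{theorem}\label{main}
Let $\delta>0$, and start the infinite Atlas model with drift $\delta$ from independent Exponential$(2\delta)$ spacings. Then for every $t>0$ the spacings at time $t$ are again independent Exponential$(2\delta)$ variables. Moreover, $(\Delta(s),\,0\le s\le t)$ and $(\Delta(t-s),\,0\le s\le t)$ have the same law.
\end{theorem}

The proof has two steps. Let $P$ govern independent Brownian motions started from a Poisson process of rate $2\delta$ on $(0,\infty)$, and let $R=X_{(1)}(t)-X_{(1)}(0)$. First, if labels and common translations are ignored, the measure $e^{\delta R}\cdot P$ is invariant under time reversal. This is seen by asking that all particles be positive at time $t$ too, and integrating out the position of the first Poisson point. Second, the density of the Atlas model with respect to $P$ is $e^{\delta R}$ times a factor which time reversal leaves unchanged.

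The second step adapts a familiar path space proof of the reversibility of gradient diffusions, a fact which goes back to Kolmogorov \cite{kol}. That independent motions take Poisson processes to Poisson processes is also classical; see Doob \cite{doob}. The use of the first Poisson point in Lemma \ref{poisson}, which takes the place of the passage from finite to infinite systems, appears to be new. We assume only basic stochastic calculus, as in Revuz and Yor \cite{ry}, and elementary properties of Poisson processes, as in Kingman \cite{king}.

Section \ref{sec.fin} treats the finite system, so that both of the principal results of \cite{pp} are proved here. Theorem \ref{main} is proved in Section \ref{sec.inf}, which uses nothing from Section \ref{sec.fin} and may be read first.

\section{The finite particle system}\label{sec.fin}

Let $I=\{1,\ldots,N\}$ with $N\ge2$, and put
\[
\bar\delta:=\frac1N\sum_{j=1}^N\delta_j,\qquad
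\alpha_k:=\sum_{j=1}^k(\delta_j-\bar\delta),\qquad
\bar X:=\frac1N\sum_{i=1}^NX_i .
\]
The \emph{centered system} $Y:=(X_i-\bar X,\,1\le i\le N)$ is the orthogonal projection of $X$ on the hyperplane $H:=\{y\in\rr^N:\sum_iy_i=0\}$. For $y\in H$ define
\begin{equation}\label{pot}
V(y):=\sum_{j=1}^N\delta_jy_{(j)}=-\sum_{k=1}^{N-1}\alpha_k\,(y_{(k+1)}-y_{(k)}),
\qquad \rho(dy):=e^{2V(y)}dy .
\end{equation}
By the occupation times formula for $X_i-X_j$, ties occur only on a null set of times. So projecting \eqref{sde} gives
\[
dY(t)=\nabla V(Y(t))\,dt+dW(t),
\]
where $W$ is a standard Brownian motion in $H$. This description of $Y$ and its invariant measure $\rho$ is well known; see Jourdain and Malrieu \cite{jm} and Reygner \cite{rey}. The drift is bounded. By Girsanov's theorem, $Y$ is therefore a Markov process whose law on $[0,t]$, from any starting point, has density
\begin{equation}\label{girsfin}
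\exp\left(\int_0^t\nabla V(Y)\cdot dY-\frac12\int_0^t\abs{\nabla V(Y)}^2ds\right)
\end{equation}
with respect to Wiener measure. In particular its transition probabilities $P_t(x,\cdot)$, $t>0$, are equivalent to $\rho$.

\begin{lemma}\label{symm}
For arbitrary drifts, the measure $\rho(dx)P_t(x,dy)$ is symmetric in $x$ and $y$.
\end{lemma}

\begin{proof}
Let $V_n$ be mollifications of $V$. Then $V_n\to V$, and $\nabla V_n\to\nabla V$ boundedly at points without ties. Apply It\^o's formula to $V_n(Y)$, where $Y$ is a Brownian motion in $H$ with standard Gaussian initial law. The stochastic integrals converge in $L^2$, hence almost surely along a subsequence. Along that subsequence we get
\[
\int_0^t\nabla V(Y)\cdot dY=V(Y(t))-V(Y(0))+A,\quad
A:=\liminf_n\left(-\frac12\int_0^t\nabla^2V_n(Y)\,ds\right),
\]
where $\nabla^2$ is the Laplacian on $H$. Wiener measure with Lebesgue initial measure has the same null sets, and it is invariant under time reversal of $[0,t]$. With respect to it, the centered system with initial measure $\rho$ has density
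\[
\exp\left(V(Y(0))+V(Y(t))+A-\frac12\int_0^t\abs{\nabla V(Y)}^2ds\right)
\]
by \eqref{girsfin}. This density is also invariant under time reversal.
\end{proof}

\begin{theorem}[Pal and Pitman]\label{finite}
For any initial distribution, the laws of $X_{(N)}(t)-X_{(1)}(t)$, $t\ge0$, form a tight family exactly when $\alpha_1,\ldots,\alpha_{N-1}$ are all positive. Suppose that they are, and let $Z_1,\ldots,Z_{N-1}$ be independent exponential variables with rates $2\alpha_1,\ldots,2\alpha_{N-1}$.

\noindent{\em (i)} The law of $(Z_k)$ is the only stationary law of the spacings. It is reversible, and the law of $\Delta(t)$ tends to it in total variation.

\noindent{\em (ii)} Center the $N$ points $0,\,Z_1,\,Z_1+Z_2,\ldots,Z_1+\cdots+Z_{N-1}$ at their mean, and label them by an independent uniform permutation. The resulting law is the only stationary law of $Y$. It is reversible, and the law of $Y(t)$ tends to it in total variation.

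\noindent{\em (iii)} Almost surely, $X_i(t)/t\to\bar\delta$ and $X_{(i)}(t)/t\to\bar\delta$ for every $i$.
\end{theorem}

\begin{proof}
The orderings of the coordinates divide $H$ into $N!$ congruent chambers. The spacings $z_k$ map each chamber linearly onto the positive orthant, and $e^{2V}=\prod_ke^{-2\alpha_kz_k}$ by \eqref{pot}. So $\rho(H)<\infty$ exactly when $\alpha_1,\ldots,\alpha_{N-1}>0$, and then $\rho/\rho(H)$ is the law described in (ii).

If $\rho(H)=\infty$, Lemma \ref{erg} below shows that $P(Y(t)\in K)\to0$ for every compact $K$, so tightness fails. If $\rho(H)<\infty$, the same lemma with $K=H$ gives convergence in total variation from every initial law. This implies uniqueness of the stationary law and, since paths are continuous, tightness. Stationarity and reversibility follow from Lemma \ref{symm}. This proves (ii), and (i) follows because the spacings are a function of $Y$.

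For (iii), summing \eqref{sde} over $i$ shows that $\bar X(t)/t\to\bar\delta$, so we need only $Y(t)/t\to0$. In equilibrium the variables $\sup_{n\le s\le n+1}\abs{Y(s)}$ are identically distributed. They are integrable, because $Y(0)$ is integrable and the drift is bounded. Hence $Y(t)/t\to0$ almost surely, by the Borel--Cantelli lemma. The Markov property extends this to any initial law, since the law of $Y(1)$ is absolutely continuous with respect to $\rho$.
\end{proof}

It remains to prove the following standard property of symmetric semigroups, in which $1/\infty=0$.

\begin{lemma}\label{erg}
For any initial law, and any set $K$ with $\rho(K)<\infty$, the density of $Y(t)$ with respect to $\rho$ tends to $1/\rho(H)$ in $L^1(K,\rho)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{symm}, each $P_t$ is a contraction of $L^1(\rho)$ and a self-adjoint contraction of $L^2(\rho)$. Since $P_1=P_{1/2}^2\ge0$, the spectral theorem shows that $P_1^n$ converges strongly to the projection on the fixed vectors of $P_1$. A fixed vector $f$ satisfies
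\[
\iint(f(x)-f(y))^2\rho(dx)P_1(x,dy)=2\langle f,f-P_1f\rangle=0,
\]
so it is constant, and it is zero if $\rho(H)=\infty$. Thus for $f\in L^1\cap L^2$ we have $P_tf\to\int f\,d\rho/\rho(H)$ in $L^2(\rho)$, first for integer $t$ and then, by contraction, for real $t$. Convergence in $L^1(K,\rho)$ follows, and extends by density to all $f\in L^1(\rho)$. Take for $f$ the density of $Y(1)$. By symmetry, $P_tf$ is the density of $Y(1+t)$.
\end{proof}

\section{The infinite Atlas model}\label{sec.inf}

Now let $I=\mathbb{N}$, with drifts $(\delta,0,0,\ldots)$. Fix $t>0$ and put $\lambda:=2\delta$. Relabeling the particles, or translating all of them by an amount chosen at time $0$, affects neither \eqref{sde} nor the spacings. In proving Theorem \ref{main} we may therefore suppose that
\[
X_1(0)<X_2(0)<\cdots\ \text{ form a Poisson process of rate $\lambda$ on $(0,\infty)$.}
\]
Thus $X_1(0)$ is one more Exponential$(\lambda)$ variable, independent of the initial spacings.

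We first recall the construction of the model by a change of measure, following \cite{pp}. Two facts hold almost surely for any solution with this initial law, with or without the drift. We have $X_i(0)/i\to1/\lambda$ by the law of large numbers, and $\max_{s\le t}\abs{X_i(s)-X_i(0)}/i\to0$ by the Borel--Cantelli lemma. Hence
\begin{equation}\label{summable}
\sum_i\exp\Big(-\min_{0\le s\le t}X_i(s)\Big)<\infty,
\end{equation}
and the particles can be ranked at all times. Also, by the occupation times formula for $X_i-X_j$, ties occur only on a null set of times. So for almost every $s$ exactly one of the indicators
\[
q_i(s):=1\{X_i(s)=X_{(1)}(s)\}
\]
is nonzero.

Let $P$ be the law under which the particles perform independent Brownian motions on $[0,t]$. Then $\beta:=\sum_i\int_0^\cdot q_i\,dX_i$ is a standard Brownian motion, by L\'evy's characterization. Define
\begin{equation}\label{girs}
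Q:=D\cdot P,\qquad D:=\exp\big(\delta\beta(t)-\delta^2t/2\big).
\end{equation}
By Girsanov's theorem, $X$ solves \eqref{sde} under $Q$. Conversely, weighting any solution by $\exp(-\delta\sum_i\int_0^tq_i\,dB_i-\delta^2t/2)=1/D$ removes its drift. So $Q$ is the unique law of the infinite Atlas model on $[0,t]$.

From now on we forget the labels. A \emph{configuration} is a countably infinite set of paths in $C[0,t]$ which satisfies \eqref{summable}, and we regard $X=\{X_i\}$ as a random configuration. Its \emph{reversal} $X^*$ consists of the paths $s\mapsto X_i(t-s)$. A measurable function of configurations is \emph{translation invariant} if it is unchanged when the same constant is added to all paths. The spacings are translation invariant, and so is
\[
R=R(X):=X_{(1)}(t)-X_{(1)}(0).
\]
Note that $R(X^*)=-R(X)$.

\begin{theorem}\label{reversal}
For every translation invariant $F\ge0$,
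\[
\e^Q[F(X)]=\e^Q[F(X^*)].
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The spacings of $X^*$ at time $s$ are $\Delta(t-s)$. Taking for $F$ any nonnegative function of $(\Delta(s),\,0\le s\le t)$ gives the second assertion. In particular, $\Delta(t)$ has the law of $\Delta(0)$.
\end{proof}

Theorem \ref{reversal} rests on two lemmas, both of which concern only independent Brownian motions.

\begin{lemma}\label{poisson}
For every translation invariant $G$ with values in $[0,\infty]$,
\[
\e^P\big[e^{\lambda R/2}\,G(X)\big]=\e^P\big[e^{\lambda R/2}\,G(X^*)\big].
\]
\end{lemma}

\begin{proof}
Let $\wien:=\int_\rr\wien^x\,dx$, where $\wien^x$ is the law on $C[0,t]$ of Brownian motion started at $x$. The heat kernel is symmetric, so $\wien$ is invariant under time reversal. By the marking theorem, $X$ is under $P$ a Poisson process on $C[0,t]$ with intensity $\lambda\,1\{w(0)>0\}\,\wien(dw)$. Those of its paths which end in $(0,\infty)$ form a Poisson process $X'$ with intensity
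\[
\lambda\,1\{w(0)>0,\ w(t)>0\}\,\wien(dw),
\]
so $X'$ has the same law as its reversal. The event $\{X_{(1)}(t)>0\}$ says that $X$ has no other paths. It is independent of $X'$, since the restrictions of a Poisson process to disjoint sets are independent. Therefore
\begin{equation}\label{restricted}
\e^P\big[G(X);\,X_{(1)}(t)>0\big]=\e^P\big[G(X^*);\,X_{(1)}(t)>0\big].
\end{equation}

Now $G(X)$, $G(X^*)$ and $R$ are functions of the translated paths $X_i-X_1(0)$, and these are independent of the Exponential$(\lambda)$ variable $X_1(0)$. Given the translated paths, the event $\{X_{(1)}(t)>0\}=\{X_1(0)>-R\}$ has probability
\[
\min(1,e^{\lambda R})=e^{\lambda R/2}\,e^{-\lambda\abs R/2}.
\]
So \eqref{restricted} reads
\[
\e^P\big[e^{\lambda R/2}e^{-\lambda\abs R/2}\,G(X)\big]=\e^P\big[e^{\lambda R/2}e^{-\lambda\abs R/2}\,G(X^*)\big].
\]
Since $\abs R$ is invariant under both translation and reversal, replacing $G$ by $e^{\lambda\abs R/2}G$ proves the lemma.
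\end{proof}

The second lemma is a form of Tanaka's formula for the minimum. We do not need to identify the local time term $A$, but only to see its symmetry.

\begin{lemma}\label{tanaka}
There is a translation invariant function $A$ with values in $[0,\infty]$ such that $A(X^*)=A(X)$ for every configuration, and
\[
\beta(t)=R+A(X)\qquad P\text{-almost surely}.
\]
\end{lemma}

\begin{proof}
We smooth the minimum. For $n\ge1$, \eqref{summable} allows us to define
\[
M_n(s):=-\frac1n\log\sum_je^{-nX_j(s)},\qquad
p^n_i(s):=\frac{e^{-nX_i(s)}}{\sum_je^{-nX_j(s)}} .
\]
It\^o's formula gives
\begin{equation}\label{ito}
\sum_i\int_0^tp^n_i\,dX_i=M_n(t)-M_n(0)+A_n,\quad
A_n:=\frac n2\int_0^t\Big(1-\sum_ip^n_i(s)^2\Big)ds .
\end{equation}
The infinite sums are justified by the following observation. If probability vectors on $\mathbb{N}$ converge coordinatewise to a probability vector, they converge in $\ell^1$, and so in $\ell^2$. If this happens for almost every $(s,\omega)$ to a sequence of integrands, then their stochastic integrals converge in $L^2(P)$, by the It\^o isometry and bounded convergence. So we may write \eqref{ito} for $X_1,\ldots,X_k$ and let $k\to\infty$.

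Now let $n\to\infty$. By \eqref{summable} and dominated convergence, $\sum_je^{-n(X_j(s)-X_{(1)}(s))}$ tends to the number of particles at $X_{(1)}(s)$. Hence $M_n(s)\to X_{(1)}(s)$ for all $s$, and $p^n_i(s)\to q_i(s)$ whenever there is no tie. By the same observation, the left side of \eqref{ito} tends to $\beta(t)$ in $L^2(P)$. Thus $A_n\to\beta(t)-R$ almost surely along some deterministic subsequence. For every configuration, define $A:=\liminf A_n$ along this subsequence. Each $A_n$ is the integral over $[0,t]$ of a fixed function of the spacings $\Delta(s)$. It is therefore invariant under translation and reversal, and so is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reversal}]
By \eqref{girs} and Lemma \ref{tanaka}, and because $\delta=\lambda/2$,
\[
D=e^{\lambda R/2}\,K(X),\qquad K:=e^{\delta A-\delta^2t/2},
\]
where $K$ is translation invariant and $K(X^*)=K(X)$. Lemma \ref{poisson} with $G=KF$ gives
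\[
\e^Q[F(X)]=\e^P\big[e^{\lambda R/2}K(X)F(X)\big]
=\e^P\big[e^{\lambda R/2}K(X)F(X^*)\big]=\e^Q[F(X^*)].\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The relation $\lambda=2\delta$ was used only in the last proof. For an arbitrary initial rate $\lambda>0$, Lemma \ref{poisson} with $G=e^{(\lambda/2-\delta)R}KF$ gives
\[
\e^Q[F(X^*)]=\e^Q\big[e^{(\lambda-2\delta)R}F(X)\big].
\]
This is a fluctuation relation for the lowest particle, valid at every finite time, and $2\delta$ is the rate at which the exponential factor disappears. For a relation of this type for the large deviations of a tagged particle in the exclusion process, see Imamura, Mallick and Sasamoto \cite{ims}.

\end{document}
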